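\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title[Kato smoothing on Carnot groups]
{Kato smoothing and uniform resolvent estimates\\
on Carnot groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL$ be a sub-Laplacian on a Carnot group of step two, with
coordinates $(z,t)$. We prove that the scaling critical Hardy weight
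$w=|z|(|z|^4+|t|^2)^{-1/2}$ is $\cL$-supersmooth, that is,
$w(\cL-\zeta)^{-1}w$ is bounded uniformly in $\zeta$. On the
Heisenberg group this was known only under a symmetry assumption or
with a loss of angular derivatives, and Fanelli, Mizutani, Roncal and
Schiavone asked whether the loss can be removed.

We also find the exact loss for the weights $w^\beta$, $\beta<1$, and a
group of step three on which no scaling critical weight is smooth. As
an application we obtain smoothing and Strichartz estimates for wave
equations with potentials of critical decay.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of smooth perturbations, founded by Kato in \cite{Ka},
converts uniform bounds for a weighted resolvent into information on
the spectrum and the flow of an operator and of its perturbations. Its
model case is the estimate of Kato and Yajima \cite{KY}
\begin{equation}\label{eq:KY}
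  \sup_{\zeta\in\C\setminus\R}
  \big\||x|^{-1}(-\Delta-\zeta)^{-1}|x|^{-1}\big\|_{L^2(\R^n)\to L^2(\R^n)}
  <\infty,\qquad n\ge3,
\end{equation}
which says that the weight in Hardy's inequality is
$(-\Delta)$-\emph{supersmooth}. Since \eqref{eq:KY} is scale invariant,
it gives access to potentials with the critical decay $|x|^{-2}$, see
\cite{BPST}. D'Ancona \cite{DA} proved that supersmoothness passes from
an operator to its square root, so that a single resolvent estimate
governs both the Schr\"odinger and the wave equation.

The subject of this paper is the analogue of \eqref{eq:KY} for
sub-Laplacians. In suitable coordinates (see \cite[Chapter 3]{BLU}), a
Carnot group of step two is $\G=\R^n_z\times\R^k_t$ with the law
\[
  (z,t)(\tilde z,\tilde t)=
  \big(z+\tilde z,\ (t_\alpha+\tilde t_\alpha
  +\tfrac12J_\alpha z\cdot\tilde z)_{\alpha=1}^k\big),
\]
where $J_1,\dots,J_k$ are linearly independent real skew-symmetric
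matrices. Its sub-Laplacian is the selfadjoint operator
\[
  \cL=-\sum_{j=1}^nX_j^2,\qquad
  X_j=\partial_{z_j}+\tfrac12\sum_{\alpha=1}^k(J_\alpha z)_j\,\partial_{t_\alpha}.
\]
It is homogeneous of degree $2$ for the dilations
$(z,t)\mapsto(rz,r^2t)$, and $Q=n+2k$ is the homogeneous dimension. We
write $X=(X_1,\dots,X_n)$ and
\[
  \rho=(|z|^4+|t|^2)^{\frac14},\qquad
  \psi=\frac{|z|}{\rho},\qquad
  w=\frac\psi\rho .
\]
The Heisenberg group $\He^d$ is the case $k=1$,
$z=(z',z'')\in\R^d\times\R^d$, $J_1z=4z^\perp$, where
$z^\perp=(z'',-z')$. There $w$ is the weight in the Hardy inequality of
Garofalo and Lanconelli \cite{GL},
\begin{equation}\label{eq:GL}
  d\,\|wu\|_{L^2}\le\|Xu\|_{L^2}.
\end{equation}

The Schr\"odinger flow on $\He^d$ does not disperse: Bahouri, G\'erard
and Xu \cite{BGX} found solutions which travel along the $t$ axis
without changing shape. Restriction and Strichartz estimates survive in
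mixed norms \cite{Mu,BBG}, and M\u{a}ntoiu \cite{Ma} proved weighted
resolvent estimates on graded groups with a loss of derivatives. The
closest result to \eqref{eq:KY} is due to Fanelli, Mizutani, Roncal and
Schiavone \cite[Section 2]{FMRS}. Let $N=z^\perp\cdot\nabla_z$ and
$\bra N=(1-N^2)^{1/2}$. They showed that on $\He^d$
\begin{equation}\label{eq:FMRS}
  \bra N^{-\beta}w^\beta\cL^{\frac{s-\beta}2}
  \quad\text{is $\cL^s$-supersmooth},\qquad
  d\ge2,\quad s>0,\quad \tfrac12<\beta\le1,
\end{equation}
with a version for all $d\ge1$ on the kernel of $N$. Without angular
loss or symmetry, their estimates require weights which decay like
$\rho^{-2}$ in generic directions. They left open the question whether
the factor $\bra N^{-\beta}$ can be removed. For $\beta=s=1$ this is the
question whether \eqref{eq:KY} holds on $\He^d$ with the weight $w$.

Our main result is that it does, and that the same is true on every
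group of step two. No nondegeneracy of the matrices $J_\alpha$ is
assumed.

\begin{theorem}\label{the:main}
Let $\G$ be a Carnot group of step two, and let
\[
  s>0,\qquad 1\le\beta<\tfrac Q2,\qquad\theta\ge0,\qquad\beta+\theta>1 .
\]
Then $\psi^\theta\rho^{-\beta}\cL^{\frac{s-\beta}2}$ is
$\cL^s$-supersmooth. In particular
\begin{equation}\label{eq:main}
  C_\G:=\sup_{\zeta\in\C\setminus\R}
  \|w(\cL-\zeta)^{-1}w\|_{L^2(\G)\to L^2(\G)}<\infty,
\end{equation}
and the Schr\"odinger and wave flows satisfy
\[
  \|we^{-i\tau\cL}f\|_{L^2(\R\times\G)}\lesssim\|f\|_{L^2},\qquad
  \|we^{-i\tau\sqrt\cL}f\|_{L^2(\R\times\G)}\lesssim\|\cL^{\frac14}f\|_{L^2}.
\]
\end{theorem}

On the Heisenberg group we can add large potentials and settle the
question of \cite{FMRS} for all $\beta$. We call $V$ a \emph{critical
potential} on $\He^d$ if it is real, homogeneous of degree $-2$,
invariant under the rotations generated by $N$, and
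\[
  -c\,w^2\le V\le Cw^2\qquad\text{for some $c<d^2$ and $C>0$.}
\]
An example is $V=aw^2$ with any $a>-d^2$, including $a=0$.

\begin{theorem}\label{the:heis}
Let $\G=\He^d$, $d\ge1$, and $s>0$.
\\
(i) Let $V$ be a critical potential and $H=\cL+V$ the form sum. Then
$\bra N^{-\frac{1-\beta}2}w^\beta H^{\frac{s-\beta}2}$ is
$H^s$-supersmooth for $\frac12<\beta\le1$.
\\
(ii) Let $0<\beta<\frac Q2$ and $\theta,\gamma\ge0$. If
$\bra N^{-\gamma}\psi^\theta\rho^{-\beta}\cL^{\frac{s-\beta}2}$ is
$\cL^s$-smooth, then $\beta+\theta>1$ and $2\gamma\ge1-\beta$.
\end{theorem}

Thus the optimal angular loss in \eqref{eq:FMRS} is $(1-\beta)/2$, and
it vanishes only for $\beta=1$. Taking $\gamma=0$ in (ii) we see that
the conditions $\beta\ge1$ and $\beta+\theta>1$ in Theorem
\ref{the:main} are necessary on $\He^d$. The assumption on the step
cannot be dropped either:

\begin{theorem}\label{the:three}
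There is a sub-Laplacian $\cL$ on a Carnot group of step three with the
following property. If $W\ge0$ is measurable, homogeneous of degree
$-1$, and $\|We^{-i\tau\cL}f\|_{L^2L^2}\lesssim\|f\|_{L^2}$, then $W=0$
almost everywhere.
\end{theorem}

In Section \ref{sub:wave} we apply these results to spectral stability
and to Strichartz estimates for wave equations with potentials of size
$w^2$.

The guiding idea comes from \cite{DA}: supersmoothness survives a
change of the spectral variable, because the pole of the new resolvent
can be cancelled by subtracting an operator which is already under
control. In Section \ref{sec:abstract} we use this device to move
freely between all the powers of an operator and its logarithm. Each of
the three theorems is then proved for the function of the operator that
suits it best. For Theorem \ref{the:main} we cancel the pole with a
resolvent localized at unit energy and make one more change of spectral
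variable, dividing by the frequency dual to $t$. The resolvent becomes
the propagator of a Schr\"odinger equation on $\R^n$ with a constant
magnetic field, in a fictitious time, and $w$ becomes a time dependent
weight. The core of the proof is a smoothing estimate for this equation
which is uniform in the field (Theorem \ref{the:model}).

\begin{remark}
Several other ingredients are borrowed. The use of the generator of
dilations together with Hardy inequalities, in Theorem
\ref{the:heis}(i), follows \cite{Ho,Ma,FMRS}; what is new there is the
dependence of the weight on $N$. Our counterexamples are built from the
travelling solutions of \cite{BGX}. Averaging over a periodic flow goes
back to Weinstein \cite{We}, and the commutator in Step 2 of Theorem
\ref{the:model} is the classical one of local smoothing. Strichartz
estimates are deduced from smoothing as in \cite{RS,BPST,DA}.
\end{remark}

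\begin{remark}
On particular groups more than Theorem \ref{the:main} is true. For
instance $\rho^{-1}$ is $\cL$-supersmooth on $\R^3\times\He^1$, by
\eqref{eq:KY} in the first factor. We do not determine the optimal
weights group by group.
\end{remark}

\section{Abstract smoothing estimates}\label{sec:abstract}

In this section $\cH$ is a separable Hilbert space and $H$ is a
nonnegative injective selfadjoint operator on $\cH$. It is convenient
to state the notions of \cite{Ka,KY} in terms of a bounded operator.

\begin{definition}
Let $B$ be bounded on $\cH$, let $s>0$ and $A=BH^{s/2}$. For
$\zeta\in\C\setminus\R$ we denote by $A(H^s-\zeta)^{-1}A^*$ the bounded
operator
\[
  BH^s(H^s-\zeta)^{-1}B^* .
\]
We call $A$ \emph{$H^s$-supersmooth} if these operators are bounded
uniformly in $\zeta$, and \emph{$H^s$-smooth} if their imaginary parts
are.
\end{definition}

\begin{theorem}[Kato]\label{the:kato}
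$A$ is $H^s$-smooth if and only if
$\|Ae^{-i\tau H^s}f\|_{L^2(\R;\cH)}\lesssim\|f\|$ for $f\in D(H^{s/2})$.
\end{theorem}

\begin{proof}
Apply \cite[Theorem 5.1]{Ka} to the bounded operators
$A\mathbf 1_{[0,R]}(H)$, and let $R\to\infty$.
\end{proof}

The next result is a variant of \cite[Theorem 2.4]{DA}, which deals
with the passage from $s=1$ to $s=\frac12$. Since $B$ is bounded, the
remainder left after cancelling the pole only needs to be a bounded
function of $H$.

\begin{theorem}\label{the:transfer}
Let $B$ be bounded and $s>0$. Then $BH^{s/2}$ is $H^s$-supersmooth if
and only if
\begin{equation}\label{eq:log}
  \sup_{\xi\in\C\setminus\R}\|B(\log H-\xi)^{-1}B^*\|<\infty,
\end{equation}
and it is $H^s$-smooth if and only if \eqref{eq:log} holds for the
imaginary parts. In particular, neither property depends on $s$.
\end{theorem}

\begin{proof}
The function $r(u)=(1-e^{-u})^{-1}-u^{-1}$ is bounded in the strip
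$|\Im u|\le\pi$. Every nonreal $\zeta$ can be written as $e^{s\xi}$ with
$0<|\Im\xi|<\pi/s$, and then
\[
  H^s(H^s-\zeta)^{-1}-s^{-1}(\log H-\xi)^{-1}=r\big(s(\log H-\xi)\big).
\]
The right hand side is bounded uniformly in $\xi$. For
$|\Im\xi|\ge\pi/s$ the bound in \eqref{eq:log} is trivial.
\end{proof}

For time dependent weights, a homogeneous smoothing estimate does not
in general imply the retarded one. We shall use the following
sufficient condition.

\begin{theorem}\label{the:commuting}
Let $K$ be selfadjoint on $\cH$ and let $A(\sigma)$, $\sigma\in\R$, be a
strongly continuous family of bounded operators. Let $\mathcal I$ be a
countable family of disjoint intervals covering almost all of $\R$.
Assume that there are mutually commuting bounded operators
$\Gamma_I\ge0$ and a number $a$ such that, for all $I\in\mathcal I$,
\[
  \int_I\|A(\sigma)\|^2d\sigma\le a,\qquad
  \int_Ie^{i\sigma K}A(\sigma)^*A(\sigma)e^{-i\sigma K}d\sigma\le\Gamma_I,
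  \qquad\sum_{I'\in\mathcal I}\Gamma_{I'}\le a .
\]
Then for $\epsilon\ge0$ and $F\in L^2(\R;\cH)$ supported in finitely many
of the intervals,
\[
  \Big\|A(\sigma)\int_{-\infty}^\sigma e^{-(\sigma-\sigma')(\epsilon+iK)}
  A(\sigma')^*F(\sigma')d\sigma'\Big\|_{L^2(\R;\cH)}\le2a\|F\|_{L^2(\R;\cH)} .
\]
\end{theorem}

\begin{proof}
The function $e^{-\epsilon|\sigma|}$ is an average of characters
$e^{i\lambda\sigma}$, so we may assume $\epsilon=0$. The part of the
integral where $\sigma'$ and $\sigma$ lie in the same interval has norm
at most $a$, by the first assumption and the Cauchy--Schwarz inequality.

Define $G_I:\cH\to L^2(I;\cH)$ by $G_If=A(\sigma)e^{-i\sigma K}f$. Since
$G_I^*G_I\le\Gamma_I$, we have $G_I=C_I\Gamma_I^{1/2}$ with
$\|C_I\|\le1$. On $I$, the remaining part of the integral equals
\[
  \sum_{I'<I}G_IG_{I'}^*(F|_{I'})=
  C_I\Gamma_I^{1/2}\sum_{I'<I}\Gamma_{I'}^{1/2}f_{I'},
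  \qquad f_{I'}=C_{I'}^*(F|_{I'}),
\]
where $I'<I$ means that $I'$ lies to the left of $I$. Represent $\cH$ as
an $L^2$ space on which each $\Gamma_I$ is the multiplication by a
function $\gamma_I\ge0$. Then $\sum\gamma_I\le a$, and pointwise
\[
  \sum_I\gamma_I\Big|\sum_{I'<I}\gamma_{I'}^{1/2}f_{I'}\Big|^2
  \le a^2\sum_{I'}|f_{I'}|^2 .
\]
Hence this part also has norm at most $a$.
\end{proof}

\section{Applications}\label{sec:applications}

From now on $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the
product of $L^2$, $\bra z=(1+|z|^2)^{1/2}$ and $D=-i\nabla$.

\subsection{Constant magnetic fields}\label{sub:model}

For a real skew-symmetric $n\times n$ matrix $J$, consider on
$L^2(\R^n_y)$ the operator
\[
  K_J=\sum_{i=1}^n\Pi_i^2,\qquad\Pi=D+\tfrac12Jy .
\]
If $e,e'$ are orthonormal vectors with $Je\cdot e'=\|J\|$, then
$[e\cdot\Pi,e'\cdot\Pi]=\pm i\|J\|$, and therefore
\begin{equation}\label{eq:bottom}
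  K_J\ge\|J\| .
\end{equation}
For $0\le\nu\le1$, $\sigma\in\R$ and $h>0$ put
\[
  v(\sigma,h)=h^{-1}(1+\sigma^2h^{-2})^{-\nu}.
\]
Given $\delta>0$ and a function $F(\mu,y)$ on $\R\times\R^n$, we set
\[
  \|F\|_{\nu,\delta}^2=\iint
  \frac{|\check F(\sigma,y)|^2}{v(\sigma,\delta+|y|^2)}\,d\sigma\,dy,
  \qquad
  \check F(\sigma,y)=\frac1{\sqrt{2\pi}}\int e^{-i\sigma\mu}F(\mu,y)\,d\mu .
\]
Note that $\|F\|_{\nu,\delta}\ge\delta^{1/2}\|F\|$.

\begin{theorem}\label{the:model}
Let $\frac12<\nu\le1$. There is a constant $C=C(n,\nu)$ such that for
all $J$ and all $\delta,\epsilon>0$
\[
  \Big|\int_\R\big((K_J-\mu-i\epsilon)^{-1}F(\mu),G(\mu)\big)\,d\mu\Big|
  \le C\|F\|_{\nu,\delta}\|G\|_{\nu,\delta}.
\]
\end{theorem}

\begin{proof}
Write $K=K_J$. Under the map $F\mapsto\check F$, the operator
$(K-\mu-i\epsilon)^{-1}$ becomes
\[
  \check F\mapsto i\int_{-\infty}^\sigma
  e^{-(\sigma-\sigma')(\epsilon+iK)}\check F(\sigma')\,d\sigma' .
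\]
By density it is enough to check the assumptions of Theorem
\ref{the:commuting} for $A(\sigma)=v(\sigma,\delta+|y|^2)^{1/2}$ and the
intervals $I=\pm[S,2S)$, $S\in2^{\mathbb Z}$. The function $v$ is
decreasing in $|\sigma|$, and since $\frac12<\nu\le1$ we have
\begin{equation}\label{eq:v}
  v(\sigma,h)\le\frac{\sqrt2}{h+|\sigma|},\qquad
  \sum_{S\in2^{\mathbb Z}}S\,v(S,h)\le C_\nu .
\end{equation}
In particular $\int_I\|A(\sigma)\|^2d\sigma\le\sqrt2$.

Split $\R^n$ into orthogonal $J$-invariant subspaces $E_j$ of dimension
$1$ or $2$. On the former $J=0$, and we put $b_j=0$. On the latter $J$
is $b_j>0$ times a rotation by a right angle. Accordingly
$y=\sum y_j$ and $K=\sum K_j$, where $K_j$ acts in the variable $y_j$
only. Let $h_j=\delta+|y_j|^2$. The largest $h_j$ satisfies
$h_j\le\delta+|y|^2\le nh_j$, and
$v(\sigma,h)=h^{2\nu-1}(h^2+\sigma^2)^{-\nu}$. Hence
\[
  v(\sigma,\delta+|y|^2)\le n\sum_jv(\sigma,h_j).
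\]
We shall find, for each $j$, commuting operators $\Gamma_{j,S}\ge0$ on
$L^2(E_j)$ such that for $I=\pm[S,2S)$
\begin{equation}\label{eq:claim}
  B_{j,I}:=\int_Ie^{i\sigma K_j}v(\sigma,h_j)e^{-i\sigma K_j}d\sigma
  \le\Gamma_{j,S},\qquad\sum_S\Gamma_{j,S}\le C_\nu' .
\end{equation}
Operators with different $j$ act on different tensor factors of
$L^2(\R^n)$. Thus $\Gamma_I=n\sum_j\Gamma_{j,S}$ will have all the
required properties. We fix $j$ and drop it from $K_j,b_j,y_j,h_j$.

\emph{Step 1: long times, $Sb\ge1$.} Here $K$ is the Landau operator in
the plane, with eigenvalues $b(2l+1)$, $l\ge0$, and eigenprojections
$P_l$. Conjugation by $e^{i\sigma K}$ is periodic with period $\pi/b$.
The interval $I$ is contained in a union of whole periods of total
length at most $S+\pi/b\le5S$, and $v(\sigma,h)\le v(S,h)$ on $I$.
Therefore
\[
  B_{j,I}\le\Gamma_{j,S}:=5S\sum_lP_l\,v(S,h)\,P_l .
\]
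By \eqref{eq:v} the sum of these operators over $S$ is at most $5C_\nu$.
Each of them commutes with $K$ and, since $h$ is radial, with the
rotations of the plane. The joint eigenspaces of $K$ and the rotations
are one dimensional and span $L^2(\R^2)$. So all the $\Gamma_{j,S}$ are
diagonal in the same basis, and they commute with each other and with
all functions of $K$.

\emph{Step 2: short times, $Sb<1$.} We claim that in this case one can
take
\begin{equation}\label{eq:short}
  \Gamma_{j,S}=C\min\{SK,(SK)^{-1}\}^{\frac18}
\end{equation}
with an absolute constant $C$. These operators have a bounded sum, so
this will complete the proof of \eqref{eq:claim}.

By \eqref{eq:v} we have $v\le\sqrt2(S+|y|^2)^{-1}$ on $I$. Rescaling $y$
by $\sqrt S$ and $\sigma$ by $S$, we may assume that $S=1$, $b<1$, and
replace $v$ by $\bra y^{-2}$. For $\kappa\in2^{\mathbb Z}$ let
$f_\kappa=\mathbf 1_{[\kappa,2\kappa)}(K)f$ and
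$u=e^{-i\sigma K}f_\kappa$. It suffices to prove that
\begin{equation}\label{eq:kappa}
  \|\bra y^{-1}u\|_{L^2(I;L^2)}\lesssim c_\kappa\|f_\kappa\|,\qquad
  c_\kappa=\min\{\kappa,\kappa^{-1}\}^{\frac18}.
\end{equation}
Indeed $f=\sum f_\kappa$ and
$(\sum c_\kappa\|f_\kappa\|)^2\lesssim\sum c_\kappa\|f_\kappa\|^2$, which
gives \eqref{eq:short}.

Let $\kappa\le1$. By the diamagnetic inequality, the heat kernel of $K$
is dominated in modulus by the free one. As the dimension is $1$ or
$2$, this gives $\|e^{-K/\kappa}\|_{L^2\to L^4}\lesssim\kappa^{1/8}$, and
hence $\|u(\sigma)\|_{L^4}\lesssim\kappa^{1/8}\|f_\kappa\|$. Since
$\bra y^{-1}\in L^4$, \eqref{eq:kappa} follows from H\"older's
inequality.

Let $\kappa\ge1$. Put $\phi_i=\arctan y_i$, where the $y_i$ are now the
coordinates of $y$, and $M=\sum_i(\phi_i\Pi_i+\Pi_i\phi_i)$. We have
$i[K,\phi_i]=\Pi_i\phi_i'+\phi_i'\Pi_i$ and
$i[K,\Pi_i]=\sum_la_{il}\Pi_l$ with constants $|a_{il}|\le2b\le2$. Thus
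\[
  i[K,M]=\sum_i\big(4\Pi_i\phi_i'\Pi_i-\phi_i'''\big)
  +\sum_{i,l}a_{il}(\phi_i\Pi_l+\Pi_l\phi_i)
\]
on Schwartz functions, and by density in the sense of forms on $D(K)$.
Integrate the identity $\partial_\sigma(Mu,u)=(i[K,M]u,u)$ over $I$.
Since $\phi_i'\ge\bra y^{-2}$ and
$\|\Pi u\|^2\le2\kappa\|f_\kappa\|^2$, we get
\[
  \|\bra y^{-1}\Pi u\|_{L^2(I;L^2)}\lesssim\kappa^{\frac14}\|f_\kappa\| .
\]
The same bound applies to the solution $u_1=K^{-1}u$, whose datum has
norm at most $\kappa^{-1}\|f_\kappa\|$. Finally
\[
  \|\bra y^{-1}u\|^2=(\Pi u_1,\Pi(\bra y^{-2}u))
  \le\|\bra y^{-1}\Pi u_1\|\big(\|\bra y^{-1}\Pi u\|+\|u\|\big),
\]
and the integral of the right hand side over $I$ is
$\lesssim\kappa^{-1/2}\|f_\kappa\|^2$. This proves \eqref{eq:kappa}.
\end{proof}

\subsection{Powers of the sub-Laplacian}\label{sub:powers}

We need two known facts, valid on any Carnot group. The first is the
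Hardy inequality of Ciatti, Cowling and Ricci \cite{CCR}: for any
homogeneous norm $\rho$,
\begin{equation}\label{eq:hardy}
  \|\rho^{-\beta}f\|\lesssim\|\cL^{\beta/2}f\|,\qquad0\le\beta<Q/2 .
\end{equation}
The second is Hulanicki's theorem \cite{Hu}: if
$\chi\in C_c^\infty(0,\infty)$, then $\chi(\cL)f=f*k_\chi$ for a Schwartz
function $k_\chi$.

On a group $\G$ of step two we introduce the weights
\[
  \Theta_\nu(z,t)=\bra z\big(1+|t|^2\bra z^{-4}\big)^{\nu/2},
  \qquad0\le\nu\le1 .
\]
Thus $\Theta_1\simeq\bra z+|t|/\bra z$ and
$\Theta_\nu=\Theta_0^{1-\nu}\Theta_1^\nu$. Let $x=(z,t)$ and
$\tilde x=(\tilde z,\tilde t)$. In the product $x\tilde x$ the central
variable differs from $t$ by $O(|\tilde t|+|z||\tilde z|)$, and
$\bra{z+\tilde z}^{\pm1}\lesssim\bra z^{\pm1}\bra{\tilde z}$. It follows
that
\[
  \Theta_\nu(x\tilde x)\lesssim(1+|\tilde z|+|\tilde t|)^2\,\Theta_\nu(x).
\]
Applying Minkowski's inequality to the convolution $f*k_\chi$ in either
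variable, we obtain
\begin{equation}\label{eq:conv}
  \|\Theta_\nu\chi(\cL)f\|\lesssim\|\Theta_\nu f\|,\qquad
  \|\Theta_\nu\chi(\cL)(\mathbf 1_{\{\rho\le1\}}f)\|\lesssim\|f\|_{L^1(\rho\le1)} .
\end{equation}

The essential step is the following estimate at unit energy.

\begin{theorem}\label{the:unit}
Let $\frac12<\nu\le1$ and $\chi\in C_c^\infty(\frac14,4)$. Then,
uniformly in $\zeta\in\C\setminus\R$,
\[
  \big|\big((\cL-\zeta)^{-1}\chi(\cL)f,\chi(\cL)g\big)\big|
  \lesssim\|\Theta_\nu f\|\,\|\Theta_\nu g\| .
\]
\end{theorem}

\begin{proof}
We may assume that $\Im\zeta>0$ and that $f,g$ are Schwartz functions.
Let $\hat f(z,\eta)$ be the unitary Fourier transform in $t$, and put
$J_\eta=\sum\eta_\alpha J_\alpha$. Under this transform $\cL$ acts as
$K_{J_\eta}$ in the variable $z$. We change variables,
\[
  \eta=\omega/\mu,\qquad z=\sqrt\mu\,y,\qquad
  \omega\in\mathbb S^{k-1},\quad\mu>0,
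\]
where $\mathbb S^0=\{\pm1\}$ carries the counting measure, and set
\[
  \cU f(\omega,\mu,y)=\mu^{\frac n4-\frac{k+1}2}\hat f(\sqrt\mu\,y,\omega/\mu).
\]
The map $\cU$ is unitary onto $L^2(d\omega\,d\mu\,dy)$. Writing
$K_\omega=K_{J_\omega}$, we have
\[
  \cU\cL\,\cU^*=\mu^{-1}K_\omega,\qquad
  \cU(\cL-\zeta)^{-1}\cU^*=\mu(K_\omega-\zeta\mu)^{-1}.
\]
Choose a real $\varphi\in C_c^\infty(\frac12,2)$ with
$\sum_{\Lambda\in2^{\mathbb Z}}\varphi(\mu/\Lambda)^2=1$ for $\mu>0$. Let
$f_0=\chi(\cL)f$, $g_0=\chi(\cL)g$ and
\[
  F_{\Lambda,\omega}(\mu,y)=\varphi(\mu/\Lambda)\mu^{\frac12}\,\cU f_0(\omega,\mu,y),
\]
extended by zero to $\mu\le0$. Define $G_{\Lambda,\omega}$ from $g_0$ in
the same way. Then
\begin{equation}\label{eq:sum}
  ((\cL-\zeta)^{-1}f_0,g_0)=\sum_\Lambda\int_{\mathbb S^{k-1}}\int
  \big((K_\omega-\zeta\mu)^{-1}F_{\Lambda,\omega}(\mu),G_{\Lambda,\omega}(\mu)\big)
  \,d\mu\,d\omega .
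\end{equation}
The function $F_{\Lambda,\omega}(\mu)$ lies in the spectral subspace
$\mu/4\le K_\omega\le4\mu$. Since the $J_\alpha$ are linearly
independent, \eqref{eq:bottom} gives $K_\omega\ge c>0$ uniformly in
$\omega$. Hence only terms with $\Lambda\gtrsim1$ occur.

\emph{Step 1: a single term.} Fix $\Lambda,\omega$, drop them from $F$,
$G$ and $K$, and for $\epsilon>0$ consider
\[
  \Psi(\zeta)=\int\big((K-\zeta\mu-i\epsilon)^{-1}F(\mu),G(\mu)\big)\,d\mu .
\]
This function is bounded and continuous for $\Im\zeta\ge0$, and
holomorphic for $\Im\zeta>0$. We claim that
\begin{equation}\label{eq:Psi}
  |\Psi(\zeta)|\lesssim\|F\|_{\nu,1/\Lambda}\|G\|_{\nu,1/\Lambda},
  \qquad\Im\zeta\ge0,
\end{equation}
uniformly in $\Lambda,\omega,\epsilon$. By the maximum principle it is
enough to consider real $\zeta$. If $\frac18\le\zeta\le8$, take
$\zeta\mu$ as a new variable. This changes the norms by bounded factors,
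and Theorem \ref{the:model} applies. For all other real $\zeta$ we have
$|K-\zeta\mu|\ge\mu/8\ge\Lambda/16$ on the spectral subspace above, so
that $|\Psi(\zeta)|\le16\Lambda^{-1}\|F\|\|G\|$. This proves
\eqref{eq:Psi}. For $\Im\zeta>0$ we can now let $\epsilon\to0$.

\emph{Step 2: summation.} By \eqref{eq:sum}, \eqref{eq:Psi} and the
Cauchy--Schwarz inequality, it remains to prove that
\begin{equation}\label{eq:norms}
  \sum_\Lambda\int_{\mathbb S^{k-1}}\|F_{\Lambda,\omega}\|_{\nu,1/\Lambda}^2\,d\omega
  \lesssim\|\Theta_\nu f\|^2 .
\end{equation}
This states that the linear map $f\mapsto\check F_{\Lambda,\omega}$ is
bounded between two weighted $L^2$ spaces, and the logarithms of both
weights are affine in $\nu$. By interpolation with change of measure
\cite{SW} it suffices to consider $\nu=0$ and $\nu=1$. With
$h=\Lambda^{-1}+|y|^2$ we have
\[
  \|F\|_{0,1/\Lambda}^2=\|h^{\frac12}F\|^2,\qquad
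  \|F\|_{1,1/\Lambda}^2=\|h^{\frac12}F\|^2+\|h^{-\frac12}\partial_\mu F\|^2,
\]
and $h\simeq\bra z^2/\mu$ on the support of $F_{\Lambda,\omega}$. For
$\nu=0$ the left hand side of \eqref{eq:norms} is therefore comparable
to $\|\bra zf_0\|^2$, and we conclude by \eqref{eq:conv}.

For $\nu=1$, observe that at fixed $y$ and $\omega$
\[
  \mu\partial_\mu=\tfrac12z\cdot\nabla_z-\eta\cdot\nabla_\eta,
\]
and that $z\cdot\nabla_z=z\cdot X$ because the $J_\alpha$ are
skew-symmetric. Consequently
\[
  |\partial_\mu F_{\Lambda,\omega}|\lesssim
  \mathbf 1_{\{\Lambda/2\le\mu\le2\Lambda\}}\,\mu^{-\frac12}
  \big(|\cU f_0|+|z|\,|\cU Xf_0|+\mu^{-1}|\cU(tf_0)|\big).
\]
Multiply by $h^{-1/2}\simeq\mu^{1/2}\bra z^{-1}$ and recall that
$\Lambda\gtrsim1$. We obtain
\[
  \sum_\Lambda\int\|h^{-\frac12}\partial_\mu F_{\Lambda,\omega}\|^2d\omega
  \lesssim\|f_0\|^2+\|Xf_0\|^2+\|\bra z^{-1}tf_0\|^2 .
\]
Here $\|Xf_0\|=\|\cL^{1/2}f_0\|\lesssim\|f\|$, and the other two terms
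are $\lesssim\|\Theta_1f\|^2$ by \eqref{eq:conv}. This proves
\eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $W=\psi^\theta\rho^{-\beta}$. By \eqref{eq:hardy} the operator
$B=W\cL^{-\beta/2}$ is bounded. By Theorem \ref{the:transfer} we may take
$s=1$, so we must bound $B\cL(\cL-\zeta)^{-1}B^*$. Since $B$ commutes
with the dilations, we may assume $|\zeta|=1$.

Choose real functions $\chi_1,\chi\in C_c^\infty(\frac14,4)$ with
$\chi_1(1)=1$ and $\chi\chi_1=\chi_1$, and cancel the pole by writing
\[
  \frac\lambda{\lambda-\zeta}=
  \frac{\lambda^\beta\chi_1(\lambda)^2}{\lambda-\zeta}+r_\zeta(\lambda),\qquad
  r_\zeta(\lambda)=\frac{\lambda-\lambda^\beta\chi_1(\lambda)^2}{\lambda-\zeta}.
\]
The numerator of $r_\zeta$ vanishes at $\lambda=1$, and
$|\lambda-\zeta|\ge|\lambda-1|$ for $\lambda\ge0$. Hence $r_\zeta$ and
$Br_\zeta(\cL)B^*$ are uniformly bounded. For
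$f,g\in C_c^\infty(\G\setminus\{0\})$ the first term contributes
\[
  \big((\cL-\zeta)^{-1}\chi_1(\cL)Wf,\ \chi_1(\cL)Wg\big).
\]
By Theorem \ref{the:unit} it is now enough to show that
\begin{equation}\label{eq:last}
  \|\Theta_\nu\chi_1(\cL)Wf\|\lesssim\|f\|
  \qquad\text{for some }\nu\in(\tfrac12,1].
\end{equation}
Define $\nu$ by $2\nu-1=\min\{1,\beta+\theta-1\}>0$. For $\rho\ge1$ we
have $\rho^{-1}\le\bra z/\rho\le\sqrt2$, and since $\beta\ge1$,
\[
  W\le\Big(\frac{\bra z}\rho\Big)^{\theta+\beta-1}\rho^{-1}
  \lesssim\Big(\frac{\bra z}\rho\Big)^{2\nu-1}\rho^{-1}\simeq\Theta_\nu^{-1}.
\]
On the set $\{\rho\le1\}$ the function $W$ is square integrable because
$2\beta<Q$, so that $\|Wf\|_{L^1(\rho\le1)}\lesssim\|f\|$. The two
estimates in \eqref{eq:conv} now give \eqref{eq:last}.

Estimate \eqref{eq:main} is the case $\beta=\theta=s=1$. The bounds for
the flows follow from Theorem \ref{the:kato} with $s=1$ and $s=\frac12$.
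\end{proof}

\subsection{Large potentials on the Heisenberg group}\label{sub:heis}

On $\He^d$ we have
\[
  X=\nabla_z+2z^\perp\partial_t,\qquad
  \cL=-\Delta_z-4N\partial_t-4|z|^2\partial_t^2 .
\]
If $V$ is a critical potential, \eqref{eq:GL} shows that $H=\cL+V$
satisfies $\|H^{1/2}u\|\simeq\|Xu\|$. The dilations form the unitary
group
\[
  U_\tau u=e^{Q\tau/2}u(e^\tau z,e^{2\tau}t)=e^{i\tau\cD}u,\qquad
  i\cD=z\cdot\nabla_z+2t\partial_t+\tfrac Q2,
\]
and $HU_\tau=e^{2\tau}U_\tau H$. The space $L^2(\He^d)$ is the orthogonal
sum of the sectors $\cH_m=\ker(N-im)$, $m\in\mathbb Z$, and each sector
reduces $H$, $\cD$ and $w$.

\begin{proof}[Proof of Theorem \ref{the:heis}(i)]
We work in a fixed sector $\cH_m$, with constants independent of $m$. Put
\[
  M=(1+m^2)^{\frac12},\qquad g(p)=M^{\frac12}(M^2+p^2)^{-\frac12}.
\]
The groups $U_\tau$ and $H^{i\sigma}$ satisfy the Weyl relations. By the
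Stone--von Neumann theorem we can identify $\cH_m$ with a vector valued
space $L^2(\R_p;\mathcal K)$ in such a way that
\begin{equation}\label{eq:weyl}
  \cD=p,\qquad\log H=-2i\partial_p .
\end{equation}

\emph{Step 1: an improved Hardy inequality.} We claim that
\begin{equation}\label{eq:improved}
  \|wH^{-\frac12}f\|\lesssim\|g(\cD)f\|,\qquad f\in\cH_m .
\end{equation}
Let $u\in C_c^\infty\cap\cH_m$ and $r=|z|$. Since
$z^\perp\cdot X=N+2r^2\partial_t$, and by \eqref{eq:bottom},
\[
  \iint\Big(\frac mr+2\eta r\Big)^2|\hat u|^2\,dz\,d\eta\le\|Xu\|^2,\qquad
  4\iint|\eta|\,|\hat u|^2\,dz\,d\eta\le\|Xu\|^2 .
\]
Expanding the square we get
\[
  m^2\|r^{-1}u\|^2+4\|r\partial_tu\|^2\le(1+|m|)\|Xu\|^2 .
\]
Since $w\le r^{-1}$, and using \eqref{eq:GL} when $m=0$, it follows that
$\|wu\|\lesssim M^{-1/2}\|Xu\|$. Since $wr\le1$, $w|t|\le r$ and
$z\cdot\nabla_z=z\cdot X$, it also follows that
$\|w\cD u\|\lesssim M^{1/2}\|Xu\|$.

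Let $f=H^{1/2}u$. Differentiating $U_\tau f=e^{-\tau}H^{1/2}U_\tau u$ we
find $\cD f=H^{1/2}(\cD+i)u$, whence
\[
  \|wH^{-\frac12}(\cD+iM)f\|=\|w(\cD+i+iM)u\|\lesssim M^{\frac12}\|f\| .
\]
The functions $f$ of this form make up a dense $U_\tau$-invariant
subspace of the domain of $\cD$ in $\cH_m$, hence a core. So the last
estimate holds on the whole domain, which is \eqref{eq:improved}.

\emph{Step 2: interpolation.} By the Heinz inequality, the operators
$T(\xi)=w^\xi H^{-\xi/2}$ are uniformly bounded for $0\le\Re\xi\le1$.
They are weakly continuous in this strip and holomorphic in its
interior. Let $f$ have bounded support in the variable $p$, and consider
\[
  e^{\xi^2}T(\xi)g(\cD)^{-\xi}f .
\]
For $\Re\xi=0$ its norm is at most $\|f\|$. For $\xi=1+i\lambda$ we have
$T(\xi)=w^{i\lambda}T(1)H^{-i\lambda/2}$, and $H^{-i\lambda/2}$ is the
translation by $\lambda$ in $p$. Since $g(p\pm\lambda)\le(1+|\lambda|)g(p)$,
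estimate \eqref{eq:improved} bounds the norm by
$Ce^{-\lambda^2}(1+|\lambda|)\|f\|$. The three lines theorem gives
\[
  w^\beta H^{-\beta/2}=C_m\,g(\cD)^\beta\quad\text{on }\cH_m,\qquad
  \sup_m\|C_m\|<\infty .
\]

\emph{Step 3: conclusion.} By \eqref{eq:weyl}, for nonreal $\xi$ the
operator $(\log H-\xi)^{-1}$ has a scalar integral kernel of modulus at
most $\frac12$. Hence, for $\beta>\frac12$,
\[
  \|g(\cD)^\beta(\log H-\xi)^{-1}g(\cD)^\beta\|
  \le\tfrac12\int g(p)^{2\beta}dp=c_\beta M^{1-\beta}.
\]
Thus $B=\bra N^{-\frac{1-\beta}2}w^\beta H^{-\beta/2}$ satisfies
\eqref{eq:log} on each sector, uniformly in $m$. Theorem
\ref{the:transfer} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:heis}(ii)]
By Theorem \ref{the:transfer} we may take $s=1$. Fix a nonzero
$\alpha\in C_c^\infty(1,2)$ and for $m\ge0$ define
\[
  f_m(z,t)=(z_1'+iz_1'')^m\int\alpha(\eta)e^{-\eta|z|^2+i\eta t}d\eta .
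\]
A direct computation gives $Nf_m=-imf_m$, and shows that $\cL$ acts on
the integrand as multiplication by $4d\eta$. Hence
$e^{-i\tau\cL}f_m=f_m(z,t-4d\tau)$ and
$\|\cL^{\frac{\beta-1}2}f_m\|\simeq\|f_m\|$. Moreover
\[
  \int_\R\psi^{2\theta}\rho^{-2\beta}dt=c\,|z|^{2-2\beta},\qquad
  c=\int_\R(1+t^2)^{-\frac{\beta+\theta}2}dt .
\]
Applying Theorem \ref{the:kato} to $\cL^{\frac{\beta-1}2}f_m$ we obtain
\[
  c\,(1+m^2)^{-\gamma}\,\||z|^{1-\beta}f_m\|^2\lesssim\|f_m\|^2 .
\]
Therefore $c<\infty$, that is, $\beta+\theta>1$. If $\beta\ge1$ there is
nothing more to prove. If $\beta<1$, for each $\eta$ we have in polar
coordinates
\[
  \frac{\int|z|^{2-2\beta}|z_1'+iz_1''|^{2m}e^{-2\eta|z|^2}dz}
       {\int|z_1'+iz_1''|^{2m}e^{-2\eta|z|^2}dz}
  =(2\eta)^{\beta-1}\frac{\Gamma(m+d+1-\beta)}{\Gamma(m+d)}
  \simeq(1+m)^{1-\beta}.
\]
By Plancherel's theorem in $t$ we conclude that $(1+m)^{1-\beta-2\gamma}$
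is bounded, so $2\gamma\ge1-\beta$.
\end{proof}

\subsection{A group of step three}\label{sub:three}

Consider the differential operators on $\R^3$
\[
  Y_1=\partial_1-\tfrac12q_2\partial_3,\qquad
  Y_2=\partial_2+\tfrac12q_1\partial_3,\qquad Y_3=\partial_3,
\]
where $q_1,q_2,q_3$ are the coordinates. Together with the
multiplications by $q_1,q_2,q_3$ and $Z=1$ they span a Lie algebra,
which is stratified with layers
\[
  \mathfrak g_1=\operatorname{span}\{Y_1,Y_2,q_3\},\qquad
  \mathfrak g_2=\operatorname{span}\{Y_3,q_1,q_2\},\qquad
  \mathfrak g_3=\R Z .
\]
The corresponding group $\G$ is the Dynin--Folland group \cite{Fo}. We
denote its dilations by $\delta_R$, and by $\cL$ the sub-Laplacian
defined by the above basis of $\mathfrak g_1$. The center is
$\mathfrak g_3$. Since $[Y_j,q_j]=Z$, the $Z$ component of the bracket
is a nondegenerate form on $\mathfrak g_1\oplus\mathfrak g_2$.

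\begin{proof}[Proof of Theorem \ref{the:three}]
By the theorem of Moore and Wolf \cite{MW}, the nondegeneracy just noted
implies that $\G$ has an irreducible unitary representation $\pi$ with
$\pi(\exp\tau Z)=e^{i\tau}$, whose matrix coefficients are square
integrable modulo the center. By \cite{HJL} the operator $d\pi(\cL)$ has
discrete positive spectrum. Let $e$ be a (necessarily smooth)
eigenvector with eigenvalue $c>0$. Then $\phi(x)=(\pi(x)e,e)$ satisfies
$\cL\phi=c\phi$ and $Z\phi=i\phi$. For a nonzero
$\alpha\in C_c^\infty(1,2)$ put
\[
  f(x)=\int\alpha(\eta)\,\phi(\delta_{\eta^{1/3}}x)\,d\eta .
\]
By Plancherel's theorem in the central variable, $f$ is a nonzero
element of $L^2(\G)$. On the integrand, $-iZ$ acts as $\eta$ and $\cL$
acts as $c\eta^{2/3}$. Hence the spectral support of $f$ for $\cL$ is a
compact subset of $(0,\infty)$, and
\[
  e^{-i\tau\cL^{3/2}}f(x)=f\big(x\exp(-c^{3/2}\tau Z)\big).
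\]
The same is true for all left translates of $f$.

Let $W$ be as in the statement. Replacing it by $\min\{W,\rho^{-1}\}$,
where $\rho$ is a homogeneous norm, we may assume by \eqref{eq:hardy}
that $W\cL^{-1/2}$ is bounded. By Theorems \ref{the:kato} and
\ref{the:transfer}, the operator $W\cL^{1/4}$ is $\cL^{3/2}$-smooth.
Testing this on the left translates of $\cL^{-1/4}f$ gives
\[
  \sup_{x_0\in\G}\int\Omega(x_0x)|f(x)|^2dx<\infty,\qquad
  \Omega(x)=\int_\R W(x\exp\tau Z)^2d\tau .
\]
The function $\Omega$ is homogeneous of degree $3-2=1$. Choosing
$x_0=\delta_Rx_1$ we get
\[
  \int\Omega(x_1\,\delta_{1/R}x)|f(x)|^2dx\le C/R
  \qquad\text{for all }x_1\in\G,\ R\ge1 .
\]
Fix a compact set $E_0$ on which $f$ is not zero almost everywhere, and
an arbitrary bounded set $E$. There is a bounded set $E'$ containing
$E(\delta_{1/R}x)^{-1}$ for all $x\in E_0$ and $R\ge1$. Integrating over
$x_1\in E'$ we find
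\[
  \int_E\Omega\cdot\int_{E_0}|f|^2\le C|E'|/R .
\]
Letting $R\to\infty$ we see that $\Omega=0$, and hence $W=0$, almost
everywhere.
\end{proof}

\subsection{Wave equation with potentials of critical decay}\label{sub:wave}

We return to a group $\G$ of step two. Letting $\zeta\to0$ in
\eqref{eq:main} gives $\|wu\|^2\le C_\G\|Xu\|^2$. Thus the form sum
$H=\cL+V$ is well defined for any potential, possibly complex, such that
\begin{equation}\label{eq:small}
  |V|\le a\,w^2,\qquad a<C_\G^{-1}.
\end{equation}
Since $\|w(\cL-\zeta)^{-1}Vw^{-1}\|\le aC_\G<1$, Kato's perturbation
theorem \cite[Theorem 1.5]{Ka} shows that $H$ is similar to $\cL$. In
particular its spectrum is $[0,\infty)$ and it has no eigenvalues. On
$\He^d$, the last two properties were proved in \cite{FMRS} for small
bounded potentials decaying like $\rho^{-4}$ in generic directions.

Our last result concerns the equation
\begin{equation}\label{eq:wave}
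  u_{\tau\tau}+Hu=0,\qquad u(0)=u_0,\quad u_\tau(0)=u_1 .
\end{equation}

\begin{theorem}\label{the:wave}
Let $H=\cL+V$, where either $\G$ is a group of step two and $V$ is real
and satisfies \eqref{eq:small}, or $\G=\He^d$ and $V$ is a critical
potential. Then the solution of \eqref{eq:wave} satisfies
\begin{equation}\label{eq:wavesmooth}
  \|wu\|_{L^2(\R\times\G)}\lesssim\|\cL^{\frac14}u_0\|+\|\cL^{-\frac14}u_1\| .
\end{equation}
Moreover, let $2<p\le\infty$, $2\le q<\infty$ and $\gamma\in\R$ be such
that the free estimate
\begin{equation}\label{eq:free}
  \|\cL^{\gamma}e^{i\tau\sqrt\cL}f\|_{L^pL^q}\lesssim\|\cL^{\frac14}f\|
\end{equation}
holds. Then
$\|\cL^\gamma u\|_{L^pL^q}\lesssim\|\cL^{\frac14}u_0\|+\|\cL^{-\frac14}u_1\|$.
\end{theorem}

Estimates of the form \eqref{eq:free} were proved in \cite{BGX} on
$\He^d$ and in \cite{DH} on groups of Heisenberg type.

\begin{proof}
In both cases $w$ is $H$-supersmooth. In the second case this is Theorem
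\ref{the:heis}(i) with $\beta=s=1$. In the first case it follows from the
identity
\[
  w(H-\zeta)^{-1}w=\big(1+T_\zeta Vw^{-2}\big)^{-1}T_\zeta,\qquad
  T_\zeta=w(\cL-\zeta)^{-1}w .
\]
By Theorem \ref{the:transfer}, $wH^{-1/4}$ is $\sqrt H$-supersmooth. The
forms of $H$ and $\cL$ are equivalent, so the Heinz inequality and
duality give $\|H^{\pm1/4}f\|\simeq\|\cL^{\pm1/4}f\|$. Now
\eqref{eq:wavesmooth} follows from Theorem \ref{the:kato}.

For the second claim we may assume by density that the data have finite
energy. Write $Vu=wF$, so that $|F|\lesssim w|u|$, and
\[
  u=\cos(\tau\sqrt\cL)u_0+\frac{\sin(\tau\sqrt\cL)}{\sqrt\cL}u_1
  -\int_0^\tau\frac{\sin((\tau-\tau')\sqrt\cL)}{\sqrt\cL}\,wF(\tau')\,d\tau' .
\]
The first two terms are controlled by \eqref{eq:free}. Combining
\eqref{eq:free} with the dual of the wave estimate in Theorem
\ref{the:main}, we get
\[
  \Big\|\cL^\gamma\int_\R e^{\pm i(\tau-\tau')\sqrt\cL}\cL^{-\frac12}wF\,d\tau'\Big\|_{L^pL^q}
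  \lesssim\Big\|\int_\R e^{\mp i\tau'\sqrt\cL}\cL^{-\frac14}wF\,d\tau'\Big\|
  \lesssim\|F\|_{L^2L^2}.
\]
Since $p>2$, the Christ--Kiselev lemma \cite{CK} yields the same bound
for the integral over $(0,\tau)$. It remains to estimate $F$ by
\eqref{eq:wavesmooth}.
\end{proof}

\end{document}
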